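# Targeted free energy perturbation for fluids: a compressibility barrier and a way past it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Targeted free energy perturbation is extended to maps that create and remove particles. For repulsive gases in a volume $V$, an explicit map of range $O(\ln V)$ yields the free energy difference from a single sample. If the two states differ in compressibility, every particle-conserving map of range $\ell$ in $d$ dimensions needs $\exp(cV/\ell^d)$ samples. This exponent is shown to be sharp for an ideal reference gas. The growth of a cavity provides an example.

&nbsp;

The cost of obtaining a free energy difference by reweighting is set by the overlap between the two states, which in an extended system is normally exponentially small in the volume. Jarzynski [1] showed that the overlap can be restored by a change of variables. For any invertible map $x\to y$ with Jacobian $J$,

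$$\langle e^{-\Phi}\rangle_A=e^{-\Delta F},\qquad \Phi=E_B(y)-E_A(x)-\ln J(x).\tag{1}$$

Here $E_A$ and $E_B$ are the two energy functions, $\Delta F=F_B-F_A$, the microstate $x$ is drawn from state $A$, and $k_BT=1$. Convergence is fast when the image $A'$ of $A$ is close to $B$.

Ref. [1] suggests a general way to choose the map for quasi-rigid systems, but none for fluids. For a large fluid one would like the map to be local, like the interactions. We determine how well a local map can do, and find that the answer depends on whether it conserves particles.

Consider particles in a periodic box of volume $V=L^d$, with distances measured in the maximum norm. State $S=A,B$ is the grand canonical ensemble with

$$e^{-E_S(x)}=\prod_i\zeta_S(r_i)\prod_{i<j}e^{-u_S(r_i-r_j)},\qquad e^{-\Omega_S}=\Xi_S=\int dx\,e^{-E_S(x)},\tag{2}$$

where $\int dx=\sum_N (1/N!)\int dr_1\cdots dr_N$. The activity function obeys $0\le\zeta_S\le z_S$. The pair potential $u_S\ge0$ is even, may have a hard core, and vanishes at distance 1 or more. Put $z=\max_S z_S$ and $v_S=\int(1-e^{-u_S})\,dr$. Unless stated otherwise we assume the gas condition

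$$\gamma^2\equiv\max_S\, z_Sv_S/e<1.\tag{3}$$

A state is *homogeneous* if $\zeta_S\equiv z_S>0$. Its number variance per unit volume in a large cube is then $\chi_S=\rho_S^2\kappa_S$, where $\rho_S$ is the density and $\kappa_S$ the compressibility. Positive constants $c,C$ may depend on $d$ and the two states, but not on $L$ or the map.

A map may use independent random numbers attached to the sites of a grid of spacing at most 1. It has *range* $\ell$ if the part of $y$ in any region is determined by the particles of $x$ and the random numbers within distance $\ell$ of that region. It is *conserving* if $N(y)=N(x)$ for every allowed $x$, of any particle number. Neither smoothness nor invertibility is required. A *weight* for the map is any $w\ge0$ such that

$$\langle w\,h(y)\rangle_A=\langle h\rangle_B\quad\text{for all }h.\tag{4}$$

For Eq. 1, $w=e^{-(\Phi-\Delta F)}$. We derive three results.

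**(I)** Let $k\ge1$, $L\ge2(k+1)$ and $\delta_k\equiv2e\gamma^{k+1}\le1/10$. There is an explicit nonconserving map of range at most $2^{d+2}(k+1)$ whose weight $w=e^{-(\Phi-\Delta\Omega)}$ obeys

$$\langle w^2\rangle_A\le\exp(7zV\delta_k^2).\tag{5}$$

Thus range $O(\ln(V/\varepsilon^2))$ gives $e^{-\Delta\Omega}$ to relative accuracy $\varepsilon$ from one sample.

**(II)** Let $A$ and $B$ be homogeneous, with $\chi_A\ne\chi_B$. For every conserving map of range $1\le\ell\le L/C$ there is a set $\mathcal E$ of microstates with

$$A'(\mathcal E)\le q,\qquad B(\mathcal E^c)\le q,\qquad q=e^{-cV/\ell^d}.\tag{6}$$

**(III)** If in addition $A$ is an ideal gas with the density of $B$, and $C\le\ell\le L/C$, then the number $n_s$ of samples needed for a fixed small error by the best conserving map of range $\ell$ satisfies $\ln n_s\asymp V/\ell^d$.

The hypothesis of (II) is generic. The virial expansion gives $\chi_S=\rho-v_S\rho^2+O(\rho^3)$, so it holds at low density for any two gases with different second virial coefficients.

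Eq. 1 has been combined with Bennett's two-sided estimator [2,3], with dynamics [4], with learned maps [5,6], and with general Markov processes and jumps [7,8]. Generative models with variable particle number have also appeared [9]. Our identity, Eq. 9 below, belongs to this family of importance sampling identities, and the advance lies in the bounds (I)–(III). The construction uses two known tools: sequential thinning of a Poisson process [10], and the density recursion of Michelen and Perkins, to whom Eq. 3 is due [11].

The closest precedents for (II) are two. Klatt, Last, Lotz and Yogeshwaran [12] proved that suitably mixing transports preserve the asymptotic number variance. This excludes $A'=B$, but does not by itself bound the overlap, since rare large rearrangements can change a variance. Carbone [8] found a variance floor for flows that cannot move probability between metastable basins, whereas (II) holds in a single, rapidly mixing phase. A related physical effect is the slow buildup of hydrodynamic fluctuations after a quench [13].

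We begin by deriving the identity.

Divide the box into finitely many regions, visit them in a fixed order, and traverse each in order of the first coordinate. Write $r'\prec r$ if this *sweep* reaches $r'$ before $r$. Ties have measure zero. A *rule* is a function $a(r|x)\in[0,z]$ that depends only on the particles of $x$ preceding $r$.

Let $\Pi$ be a Poisson process of unit intensity, whose points have a position $r$ in the box and a height $s\in[0,z]$. Go through these points in sweep order, and keep a point if $s<a(r|x)$, where $x$ consists of the positions kept so far. We call this *filtering* $\Pi$ with $a$. The density of $\Pi$ is the constant $e^{-zV}$. Integrating over the heights of the kept points gives $\prod_i a(r_i|x)$. Integrating over the discarded points, which lie above the graph of $a(\cdot|x)$, gives $e^{zV-\int a}$. The output therefore has the normalized density

$$P_a(x)=\prod_i a(r_i|x)\,\exp\Big[-\int a(r|x)\,dr\Big].\tag{7}$$

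The same calculation shows how to reverse the filter. Given $x$, assign each particle a uniform height below the graph, and add a unit Poisson process above the graph. If $x$ has density $P_a$, the result is distributed as $\Pi$.

Our map reverses the filter $a$, and then filters the result with a second rule $b$ to obtain $x'$. It ends with any ordinary invertible map $x'\to y$, of Jacobian $J$. Define

$$\Phi=E_B(y)-E_A(x)-\ln J(x')-\ln\frac{P_a(x)}{P_b(x')}.\tag{8}$$

Assume that $P_a>0$ exactly where $E_A<\infty$, and that $P_b(x')>0$ wherever $E_B(y)<\infty$. In the average of $e^{-\Phi}h(y)$, the factor $e^{E_A}P_a$ replaces the distribution $A$ by $P_a/\Xi_A$. The map sends $P_a$ to $P_b$, which cancels the denominator and leaves

$$\frac1{\Xi_A}\int dx'\,J\,e^{-E_B(y)}h(y)=\frac{\Xi_B}{\Xi_A}\langle h\rangle_B.$$

Hence Eq. 4 holds, and

$$\boxed{\ \langle e^{-\Phi}\rangle_A=e^{-\Delta\Omega}.\ }\tag{9}$$

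For $a=b$ we have $x'=x$, and $\Phi$ reduces to the expression in Eq. 1. From now on we take $y=x'$.

To choose the rules, fix one of the two potentials $u$, and let $\Xi[\zeta]$ be the partition function for an activity function $0\le\zeta\le z_S$. The one-particle density is

$$\rho[\zeta](r)=\zeta(r)\,\Xi[\zeta e^{-u(r-\cdot)}]/\Xi[\zeta].$$

Given a function $0\le g\le1$, let $\zeta_{r'}$ equal $g\zeta$ at points preceding $r'$, and $\zeta$ elsewhere. Write $1-\prod_{r_i\prec r'}g(r_i)$ as a telescoping sum in sweep order, and integrate it against the Boltzmann factor. This gives

$$\Xi[\zeta]-\Xi[\zeta_{r'}]=\int_{r''\prec r'}[1-g(r'')]\,\rho[\zeta_{r''}](r'')\,\Xi[\zeta_{r''}]\,dr''.$$

This is a linear equation for $\Xi[\zeta_{r'}]$ along the sweep, and its solution yields

$$\ln\frac{\Xi[\zeta]}{\Xi[g\zeta]}=\int[1-g(r')]\,\rho[\zeta_{r'}](r')\,dr'.\tag{10}$$

Taking $g=e^{-u(r-\cdot)}$ and writing $f=1-e^{-u}$, we obtain the recursion of Ref. [11],

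$$\rho[\zeta](r)=\zeta(r)\exp\Big[-\int f(r-r')\,\rho[\zeta_{r'}](r')\,dr'\Big].\tag{11}$$

Let $\rho_k$ be the $k$th iterate of Eq. 11, starting from $\rho_0[\zeta]=\zeta$. It depends on $\zeta$ only within distance $k$ of $r$.

Following Ref. [11], write the recursion for $\psi=\sqrt\rho$. Its right side is $\sqrt{\zeta}\,e^{-X/2}$, with $X=\int f\psi^2$. By the Cauchy–Schwarz inequality and $Xe^{-X}\le1/e$, a variation $\dot\psi$ changes this at a rate no greater than

$$\sqrt{z_Sv_SXe^{-X}}\,\sup|\dot\psi|\le\gamma\sup|\dot\psi|.$$

Thus $|\sqrt{\rho_k}-\sqrt\rho|\le\sqrt{z_S}\,\gamma^k$. It follows that

$$|\rho_k-\rho|\le2z_S\gamma^k,\qquad|\ln(\rho_k/\rho)|\le2z_Sv_S\gamma^{k-1}\le\delta_k.\tag{12}$$

The second bound comes from inserting the first into Eq. 11. Both $\rho_k$ and $\rho$ vanish exactly where $\zeta$ does.

Now let

$$\zeta_S^{r,x}(r')=\zeta_S(r')\,1_{\{r'\not\prec r\}}\prod_{r_i\prec r}e^{-u_S(r'-r_i)}$$

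be the activity in the unswept part of the box, given the particles already placed. The rule $\lambda_S(r|x)=\rho[\zeta_S^{r,x}](r)$ generates $S$ exactly. To see this, follow $\Xi[\zeta_S^{r,x}]$ along the sweep, from $\Xi_S$ to 1. Between particles its logarithm falls by $\int\lambda_S$, by Eq. 10 with $g=0$ on the swept slab and $g=1$ elsewhere. At the particle $r_i$ it is multiplied by $\lambda_S(r_i|x)/\zeta_S^{r_i,x}(r_i)$. The product of these denominators is $e^{-E_S(x)}$, so $P_{\lambda_S}=e^{-E_S}/\Xi_S$.

We use the truncated rules

$$a(r|x)=\rho_k[\zeta_A^{r,x}](r),\qquad b(r|y)=\rho_k[\zeta_B^{r,y}](r),\tag{13}$$

computed with $u_A$ and $u_B$ respectively. They satisfy the positivity conditions for Eq. 9, and involve only particles closer than $k+1$ to $r$.

A suitable sweep makes the whole map local. Tile the box with cubes of side between $k+1$ and $2(k+1)$, an even number along each axis. Color them with $2^d$ colors by the parities of their coordinates, and sweep one color at a time. The output in a cube depends only on $\Pi$ in that cube and on the output in adjacent cubes of earlier colors. A chain of dependence therefore contains at most $2^d$ cubes. Allowing a further distance $k+2$ for the construction of $\Pi$, the range is at most $2^{d+2}(k+1)$.

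It remains to bound the weight, which equals $W_B(y)/W_A(x)$, with $W_A=P_{\lambda_A}/P_a$ and $W_B=P_{\lambda_B}/P_b$. Write $\lambda_B=be^\theta$, where $|\theta|\le\delta_k$. For any real $p$, Eq. 7 gives

$$P_b\,W_B^p=P_{be^{p\theta}}\,\exp\int b\,(e^{p\theta}-pe^\theta+p-1)\,dr.$$

The first factor on the right is normalized, because Eq. 7 holds for any bounded rule once the range of heights is enlarged. The same formula applies to $W_A$. For $|\theta|\le1/10$, Taylor's theorem bounds the expression in parentheses by $10\theta^2$ when $p=4$, and by $4\theta^2$ when $p=-2$. Therefore

$$\langle W_B^4\rangle_{P_b}\le e^{10zV\delta_k^2},\qquad\langle W_A^{-2}\rangle_{P_a}\le e^{4zV\delta_k^2}.\tag{14}$$

Finally, $\langle w^2\rangle_A$ equals the average of $W_B^2(y)/W_A(x)$ with $x$ drawn from $P_a$, in which case $y$ has density $P_b$. The Cauchy–Schwarz inequality gives Eq. 5, and proves (I).

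Before turning to conserving maps we record three properties of the gas. They are of a standard kind [11,14], and follow quickly from Eq. 12. Let $N_G$ denote the number of particles in a region $G$.

First, the gas is mixing. Suppose regions $G$ and $H$ are at least $k+1$ apart, and sweep $G$ first. Conditioning on the particles in $H$ leaves the activity unchanged within distance $k$ of $G$. It therefore changes the exact rule in $G$ by at most $4z\gamma^k$. If the same $\Pi$ is filtered with both rules, the outputs in $G$ agree unless a point falls between the two graphs. Hence, in total variation,

$$\big\|S(x\cap G\in\cdot\mid x\cap H)-S(x\cap G\in\cdot)\big\|\le4z|G|\gamma^k.\tag{15}$$

Second, every cumulant of $N_G$ is $O(|G|)$. The $j$-particle density is the product over $i\le j$ of $\rho[\zeta_S\prod_{i'<i}e^{-u_S(r_{i'}-\cdot)}](r_i)$. By Eq. 12 it factorizes, up to $O(\gamma^k)$, over any splitting of the points into two groups at least $k+1$ apart. Any $j$ points admit a splitting whose gap is at least $1/(j-1)$ times their diameter. The Ursell functions thus decay exponentially in the diameter, and their integrals over $G^j$, the factorial cumulants, are $O(|G|)$.

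For a homogeneous state, Eq. 12 also shows that the correlation functions converge exponentially as $L\to\infty$. So for a growing cube $G$, and uniformly in $L$, the ratio $\mathrm{Var}\,N_G/|G|$ tends to $\chi_S$ and $N_G$ obeys the central limit theorem.

Third, for a homogeneous state, a cube $G$ of side at least 3, and $|t|\le\pi$,

$$\big|\langle e^{itN_G}\mid x\setminus G\rangle_S\big|\le e^{-c|G|t^2}.\tag{16}$$

To prove this, pack $G$ with $K\ge c|G|$ cubes of side 3, and call the central unit cube of each a cell. Given everything outside the cells, their particle numbers are independent. Call a cell free if the rest of its cube is empty. A free cell holds 0 or 1 particles with probabilities $p_0\ge e^{-z_S}$ and $p_1=z_Sp_0$. Its characteristic function has squared modulus at most $1-2p_0p_1(1-\cos t)$, hence modulus at most $1-ct^2$. The gas is a subset of a Poisson process of intensity $z$, so the number of free cells dominates a binomial variable with $K$ trials and success probability $e^{-3^dz}$. Averaging $(1-ct^2)^{\#\mathrm{free}}$ gives Eq. 16.

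Fourier inversion, with Eq. 16 and the central limit theorem, now gives

$$S(N=n)\asymp V^{-1/2}\quad\text{for } n=\rho_SV+O(1).\tag{17}$$

We can now prove (II). The idea is that a conserving map changes the number of particles in a large cube only through its surface, while the fluctuations of that number come from the bulk.

Take a conserving map of range $\ell$ and a cube $\Lambda$ of side $m\ell$, with $m\ge12$. Consider the net inflow

$$Q=N_\Lambda(y)-N_\Lambda(x)=N_{\Lambda^c}(x)-N_{\Lambda^c}(y).\tag{18}$$

Delete the input particles, and reset the random numbers, that lie farther than $\ell$ from $\Lambda^c$. The second expression for $Q$ is unchanged. Then do the same for those farther than $\ell$ from $\Lambda$. The first expression is unchanged. Hence *$Q$ depends only on the input within distance $\ell$ of the surface of $\Lambda$.*

Split $\Lambda$ into a concentric core $G$, of side $(m-6)\ell$, and a shell $\Sigma$. Both $N_G(x)$ and $N_G(y)$ are determined by input at distance at least $\ell$ from the input that determines $Q$. By Eq. 15, they are independent of $Q$ up to an error $\epsilon_\ell=C(m\ell)^de^{-c\ell}$ in total variation. Moreover,

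$$N_G(y)=N_G(x)+Q+N_\Sigma(x)-N_\Sigma(y).\tag{19}$$

Let $\tau$ be the total variation distance between $A'$ and $B$, both restricted to $\Lambda$. Set $t=|G|^{-1/2}$, and let $\varphi_A,\varphi_{A'},\varphi_B$ be the averages of $e^{itN_G}$ in the three ensembles.

The shell terms in Eq. 19 have little effect on these averages. Since $\mathrm{Var}_SN_\Sigma\le C|\Sigma|$ and $|\Sigma|/|G|\le C/m$,

$$\big\langle|e^{it(N_\Sigma-\langle N_\Sigma\rangle_S)}-1|\big\rangle_S\le C/\sqrt m,\qquad S=A,B.$$

If the function for $S=B$ is averaged over $A'$ instead, this bound grows by at most $2\tau$. Now exponentiate Eq. 19, replace the shell terms by constants, and use $|\langle e^{itQ}\rangle|\le1$. This gives

$$|\varphi_{A'}|\le|\varphi_A|+2\epsilon_\ell+2\tau+C/\sqrt m.$$

Solving Eq. 19 for $N_G(x)$ gives the same inequality with $A$ and $A'$ interchanged. Also $|\varphi_{A'}-\varphi_B|\le2\tau$. Altogether,

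$$\big||\varphi_A|-|\varphi_B|\big|\le4\tau+2\epsilon_\ell+C/\sqrt m.\tag{20}$$

As $\ell\to\infty$, the left side tends to $\eta=|e^{-\chi_A/2}-e^{-\chi_B/2}|>0$. Fix $m$ so that $C/\sqrt m\le\eta/4$. Then for all $\ell$ above some $\ell_*$,

$$\tau\ge\eta/8.\tag{21}$$

Every cube of side $m\ell$ thus carries a discrepancy that does not shrink as $\ell$ grows.

These discrepancies accumulate. Place $M=\lfloor L/(m+3)\ell\rfloor^d$ such cubes in the box, with gaps of $3\ell$. In the $j$th cube choose an event $\mathcal E_j$ with $B(\mathcal E_j)-A'(\mathcal E_j)\ge\eta/8$. The $\ell$-neighborhoods of the cubes are at least $\ell$ apart. By Eq. 15, applied to the input for $A'$ and directly for $B$, conditioning on the earlier events changes the probability of $\mathcal E_j$ by at most $\epsilon_\ell$. Enlarge $\ell_*$ so that $\epsilon_\ell\le\eta/32$.

Let $\mathcal E$ be the event that at least $\frac12\sum_j[A'(\mathcal E_j)+B(\mathcal E_j)]$ of the $\mathcal E_j$ occur. The sum of the conditional probabilities lies at least $M\eta/32$ below this threshold for $A'$, and at least as far above it for $B$. The Azuma–Hoeffding inequality gives

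$$A'(\mathcal E),\ B(\mathcal E^c)\le e^{-M\eta^2/512}.$$

A map of range less than $\ell_*$ also has range $\ell_*$, so (II) follows.

Eq. 6 controls the estimators in common use, whatever weight is chosen. Suppose $n_s\le q^{-1/2}$ samples are drawn. With probability at least $1-\sqrt q$, none lands in $\mathcal E$. By Eq. 4, $\langle w1_{\mathcal E^c}\rangle_A\le q$, so with probability at least $1-\sqrt q$ the remaining samples contribute at most $\sqrt q$ to the sample mean of $w$. Thus, *with probability at least $1-2\sqrt q$, the estimate of $\Delta\Omega$ is too large by at least $cV/2\ell^d$.*

Bennett's estimator, with $n_s$ samples in each direction, has asymptotic variance $2(U^{-1}-1)/n_s$, where $U=\langle2w/(1+w)\rangle_A$ [2]. Here $U\le2\langle\min(1,w)\rangle_A\le4q$, so this variance is also exponentially large.

The contrast persists in the canonical setting of Ref. [1]. Let both states have density $\rho$, and let $n=\rho V+O(1)$. By Eq. 17, conditioning on $N=n$ multiplies the bounds in Eq. 6 by at most $C\sqrt V$. On the other hand, grand canonical samples and the map of (I) give the Helmholtz free energy difference through

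$$e^{-\Delta F}=\Big(\frac{z_A}{z_B}\Big)^n\,\frac{\langle e^{-\Phi}1_{N(y)=n}\rangle_A}{\langle1_{N(x)=n}\rangle_A}.\tag{22}$$

Choose $k=O(\ln V)$ so that $\langle(w-1)^2\rangle_A\le1/V$. Then $A'(N=n)\le B(N=n)+V^{-1/2}$, and so $\langle w^21_{N(y)=n}\rangle_A\le CV^{-1/2}$. Both averages in Eq. 22 have relative variance $O(\sqrt V)$, and $O(\sqrt V/\varepsilon^2)$ samples suffice.

Now let $A$ be an ideal gas of density $\rho$. In this case the barrier can be given an explicit constant, without Eq. 3 or any mixing assumption on $B$. We state it for the relative entropy $\mathcal D=\langle\ln(B/A')\rangle_B$. By Eq. 4 and Jensen's inequality, $\langle w^2\rangle_A\ge e^{\mathcal D}$ for every weight.

Tile the box with $M$ cubes of side $\ell'>2\ell$, and put $\mu=\rho(\ell'-2\ell)^d$. Suppose only that the variance in $B$ of the cube occupation numbers $N_j$, averaged over $j$, is at most $\sigma\mu$ with $\sigma<1$. By Eq. 18, $N_j(y)$ is the number of input particles in the concentric cube of side $\ell'-2\ell$, plus a function of the input outside all these inner cubes. The inner counts are independent Poisson variables of mean $\mu$, and are independent of the remaining input.

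Set $\alpha=(\sigma^{-1}-1)/\mu$ and $\Psi=-\frac\alpha2\sum_j(N_j-\langle N_j\rangle_B)^2$. Then $\langle\Psi\rangle_B\ge-M(1-\sigma)/2$. Writing each Gaussian factor of $e^\Psi$ as a Fourier integral, and averaging over the inner counts first, we find

$$\langle e^\Psi\rangle_{A'}\le I^M,\qquad I=\int_{-\infty}^{\infty}\frac{dt}{\sqrt{2\pi\alpha}}\,e^{-t^2/2\alpha-\mu(1-\cos t)}.$$

By dominated convergence, $I\to\sqrt\sigma$ as $\mu\to\infty$ at fixed $\sigma$. The variational inequality $\mathcal D\ge\langle\Psi\rangle_B-\ln\langle e^\Psi\rangle_{A'}$ therefore gives

$$\mathcal D\ge\frac M2\big[\sigma-1-\ln\sigma-o(1)\big].\tag{23}$$

For an ideal gas of exactly $n=\rho V$ particles, subtract $\ln(e\sqrt n)$, since the Poisson probability of $N=n$ is at least $1/(e\sqrt n)$. Eq. 23 applies to any state whose number fluctuations are smaller than those of the ideal gas by a fixed factor, including a dense liquid. Taking $\ell'$ to be a fixed large multiple of $\ell$ makes $M\asymp V/\ell^d$.

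To prove (III), we restore Eq. 3 and construct a conserving map that reaches the barrier. Tile the box with cubes $\Lambda$ of side between $\ell/4$ and $\ell/2$. Call the layer of thickness 1 just inside the surface of each cube its wall. The map has two steps.

1. Using only the random numbers, generate a configuration from $P_b$, with $k+1=\lfloor\ell/2^{d+3}\rfloor$. Keep only its particles in the walls.
2. Fill the interior of each cube with a sample from $B$, conditioned on that cube's wall and on the total count being $N_\Lambda(x)$. If this count is impossible, replace the contents of the cube by the input particles.

This map is conserving and has range at most $\ell$.

In state $B$ the interiors are independent given the walls. Let $p$ be the Poisson distribution of mean $\mu=\rho|\Lambda|$. Ignoring the replacement branch can only lower $A'(y)$, so

$$\frac{B(y)}{A'(y)}\le\frac{B(\text{walls})}{P_b(\text{walls})}\prod_\Lambda\frac{B(N_\Lambda\mid\text{walls})}{p(N_\Lambda)}.\tag{24}$$

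Take logarithms and average over $B$. The first factor contributes at most $\ln\langle W_B^2\rangle_{P_b}\le5zV\delta_k^2\le CV/\ell^d$, by Eq. 14. Fourier inversion of Eq. 16 gives $B(N_\Lambda\mid\text{walls})\le C\mu^{-1/2}$. Stirling's formula gives

$$-\ln p(N)\le(N-\mu)^2/\mu+\tfrac12\ln(N+1)+1.$$

Since $N_\Lambda$ has mean $\mu$ and variance at most $C\mu$ in $B$, the terms in $\ln\mu$ cancel, and each cube contributes at most a constant. Hence

$$\mathcal D\le CV/\ell^d.\tag{25}$$

We convert this to a sample size by the truncation argument of Ref. [15]. Take $w=B(y)/A'(y)$. The negative part of $\ln w$ has mean at most 1 in $B$, so $B(\ln w>T)\le(\mathcal D+1)/T$. Splitting $w$ at $e^T$, the mean $\bar w$ of $n_s$ independent samples obeys

$$\langle|\bar w-1|\rangle\le\sqrt{e^T/n_s}+2(\mathcal D+1)/T.$$

So $\ln n_s=O(V/\ell^d)$ suffices for any fixed accuracy. Together with (II), this proves (III).

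To summarize, a conserving map must have a range of order $L/(\ln n_s)^{1/d}$ to connect gases of different compressibility with $n_s$ samples. Ranges add under composition, so this applies to any sequence of local conserving steps, including message-passing layers with bounded displacements and local Monte Carlo sweeps. Better training cannot remove the restriction. Local exchange of particles reduces the required range to $O(\ln V)$, and the required number of samples to one.

These results concern range and sample size, and do not bound arithmetic cost. The rules in Eq. 13 are $k$-fold nested integrals, and the map that proves (III) serves only to establish sharpness. The recursion could also be inserted directly into Eq. 10, giving $\ln\Xi$ with a systematic error of at most $2zV\gamma^k$. Using it as a map gives an unbiased estimate of $e^{-\Delta\Omega}$, with the smaller relative error $O(\sqrt V\gamma^k)$. Eq. 9 stays exact for learned rules, and Eq. 5 holds for any rules whose logarithmic error is at most $\delta_k$. We have not extended (I) to dense liquids, nor (III) to interacting reference states.

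As an example, we return to the problem treated numerically in Ref. [1], now for a repulsive gas in the grand canonical ensemble. The two states have the same pair potential and the same activity $z$, but exclude particles from concentric balls of radii $R_A<R_B$. Let $G_0$ be the shell between the two spheres. We allow the map to act only in a cube $\Lambda$ that extends at least $k+1$ beyond the larger ball.

If the map is conserving, as the radial compression of Ref. [1] is, then $N_\Lambda(y)=N_\Lambda(x)$. Let $\Delta N=\langle N_\Lambda\rangle_A-\langle N_\Lambda\rangle_B$ be the mean number of particles expelled by the larger cavity. By Eq. 4, the covariance of $w$ with $N_\Lambda$ is $-\Delta N$, and so

$$\mathrm{Var}\,w\ge\frac{(\Delta N)^2}{\mathrm{Var}_AN_\Lambda}\ge\frac{c\,(\Delta N)^2}{|\Lambda|}.\tag{26}$$

For small $z$, we have $\Delta N\ge z|G_0|/2$ for every such $\Lambda$. Indeed, by Eq. 11 the density of $A$ in $G_0$ is at least $ze^{-zv}$. Elsewhere the two densities differ by at most $z^2v$, and by at most $4z\gamma^j$ beyond distance $j$ from $G_0$. These differences integrate to $O(z^{3/2})$.

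Now apply the exchange map instead, inside $\Lambda$, with the exterior particles frozen and included in the activity functions. The conditional mean of $e^{-\Phi}$ is the ratio $Y$ of the two partition functions in $\Lambda$, and $\langle Y\rangle_A=e^{-\Delta\Omega}$. By Eq. 10, $-\ln Y$ is an integral of densities over $G_0$. Replacing these by $\rho_k$ removes all dependence on the exterior, so by Eq. 12 the values of $\ln Y$ lie in an interval of length $4z|G_0|\gamma^k$. Applying Eq. 5 conditionally, we obtain

$$\mathrm{Var}\,w\le\exp\big(7z|\Lambda|\delta_k^2+4z|G_0|\gamma^k\big)-1.\tag{27}$$

As $\Lambda$ is enlarged, the variance for the best conserving map falls no faster than the inverse of its volume. With particle exchange, the variance falls exponentially in its side.

**References**

[1] C. Jarzynski, Phys. Rev. E **65**, 046122 (2002).

[2] C. H. Bennett, J. Comput. Phys. **22**, 245 (1976).

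[3] A. M. Hahn and H. Then, Phys. Rev. E **79**, 011113 (2009).

[4] S. Vaikuntanathan and C. Jarzynski, Phys. Rev. Lett. **100**, 190601 (2008); J. Chem. Phys. **134**, 054107 (2011).

[5] P. Wirnsberger *et al.*, J. Chem. Phys. **153**, 144112 (2020).

[6] H. Wu, J. Köhler and F. Noé, "Stochastic normalizing flows," Adv. Neural Inf. Process. Syst. **33** (2020).

[7] J. He *et al.*, "Free energy estimation on any state space," arXiv:2605.31063.

[8] D. Carbone, "Teleported free energy simulations," arXiv:2610.40428.

[9] A. Burger, M. Franke, L. Mucko, K. Jorner and A. Aspuru-Guzik, "Grand canonical generators," arXiv:2610.00683.

[10] Y. Ogata, IEEE Trans. Inf. Theory **27**, 23 (1981). For Gibbs processes, see C. Hofer-Temmel and P. Houdebert, Stoch. Process. Appl. **129**, 3922 (2019).

[11] M. Michelen and W. Perkins, "Analyticity for classical gasses via recursion," Commun. Math. Phys. **399**, 367 (2023); "Strong spatial mixing for repulsive point processes," arXiv:2202.08753.

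[12] M. A. Klatt, G. Last, L. Lotz and D. Yogeshwaran, "Invariant transports of stationary random measures: asymptotic variance, hyperuniformity, and examples," arXiv:2506.05907.

[13] J. Lux, J. Müller, A. Mitra and A. Rosch, Phys. Rev. A **89**, 053608 (2014).

[14] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977); B. Błaszczyszyn, D. Yogeshwaran and J. E. Yukich, Ann. Probab. **47**, 835 (2019).

[15] S. Chatterjee and P. Diaconis, Ann. Appl. Probab. **28**, 1099 (2018).
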